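\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\lp}{\mathfrak c}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Var}{Var}

\title[Large random delay systems]{The characteristic roots of large random delay systems\\ and May's stability criterion}
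\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $n$ linear differential equations coupled through random weights of finite variance, where each interaction has its own time delay. We determine the limiting distribution of the characteristic roots and the limit of their largest real part. This gives the exact stability threshold. For independent weights it is May's threshold, for every bounded array of delays. For correlated reciprocal weights and random delays, it is an explicit functional of the law of the round-trip delay.
\end{abstract}

\maketitle

\section{Introduction}

May \cite{May} predicted that the stability of a large linear system with random couplings is decided by one inequality between the self-regulation and the size of the couplings. Allesina and Tang \cite{AT} adapted the inequality to correlated pairs of couplings, such as those between a predator and its prey. In ecosystems and neural networks, however, an interaction takes time, and this time varies from one pair of units to another. The purpose of this paper is to find the stability threshold in that situation.

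\subsubsection*{Delay systems} Our basic model is
\begin{equation}\label{basic}
\dot x_i(t)=-r\,x_i(t)+\sum_{j\ne i}J_{ij}\,x_j(t-\tau_{ij}),\qquad 1\le i\le n,
\end{equation}
with $r>0$, real weights $J_{ij}$ and delays $\tau_{ij}\ge0$. Its \emph{characteristic roots} are the zeros of
\[
\chi_n(z)=\det\big((z+r)I-(J_{ij}e^{-z\tau_{ij}})_{i,j}\big),\qquad J_{ii}=0 .
\]
The system is \emph{stable} if all roots have negative real part, which is equivalent to the exponential decay of all solutions \cite{HVL}. It is \emph{unstable} if some root has positive real part.

\subsubsection*{One delay or many} Jirsa and Ding \cite{JD} asked whether a large complex system with time delays is stable. If all interactions share one delay, or one delay kernel, then $\chi_n$ splits into scalar factors indexed by the eigenvalues of $J$, and the answer can be read from the spectrum of $J$. If the delays differ, this reduction fails and one faces a nonlinear eigenvalue problem. The deterministic theory is of little help here. By a theorem of Hofbauer and So \cite{HS}, stability for all choices of delays simultaneously requires the matrix $(|J_{ij}|)$ to have spectral radius at most $r$. For dense random weights, this is more restrictive than May's inequality by a factor of order $\sqrt n$.

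\subsubsection*{Our contributions} We locate the characteristic roots of a general class of random delay systems, allowing several types of units, distributed delays, delayed self-regulation and a mean-field interaction (Theorems \ref{thm:out} and \ref{thm:bulk} in Section \ref{sec:main}). For \eqref{basic}, the analysis gives two sharp thresholds. We write \emph{w.h.p.} for ``with probability tending to $1$ as $n\to\infty$''.

\begin{theorem}[independent weights, arbitrary delays]\label{thm:may}
Let $\xi_{ij}$, $i\neq j$, be i.i.d.\ real variables with mean $0$ and variance $1$. Fix $\sigma>0$ and $\tau_*<\infty$, and for each $n$ let $\tau_{ij}\in[0,\tau_*]$ be arbitrary deterministic delays.
\begin{enumerate}[(i)]
\item Let $J_{ij}=\sigma\xi_{ij}/\sqrt n$. Then \eqref{basic} is w.h.p.\ stable if $\sigma<r$, and w.h.p.\ unstable if $\sigma>r$.
\item Let $J_{ij}=\sigma\beta_{ij}\xi_{ij}/\sqrt{n\pi_n}$, where the $\beta_{ij}$ are i.i.d.\ $\mathrm{Bernoulli}(\pi_n)$, independent of the $\xi_{ij}$, and $n\pi_n\to\infty$ arbitrarily slowly. Then \eqref{basic} is w.h.p.\ stable if $\sigma<r$.
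\end{enumerate}
\end{theorem}

When reciprocal weights are correlated, the delays can move the threshold.

\begin{theorem}[correlated weights, random delays]\label{thm:ell}
Let $(\xi_{ij},\xi_{ji})_{i<j}$ and $(\tau_{ij},\tau_{ji})_{i<j}$ be two independent families of i.i.d.\ pairs, whose laws are invariant under the exchange of the two coordinates. Assume that
\[
\E\xi_{12}=0,\qquad \E\xi_{12}^2=1,\qquad \gamma:=\E\xi_{12}\xi_{21}\in(-1,1),\qquad \E\xi_{12}^2\xi_{21}^2<\infty,
\]
and that the round-trip delay $\Theta=\tau_{12}+\tau_{21}$ has some finite exponential moment. Set $\psi(\omega)=\E e^{-\ii\omega\Theta}$ and
\begin{equation}\label{sigmac}
\sigma_c=\min_{\omega\in\mathbb R}\frac{|r+\ii\omega-\gamma\psi(\omega)(r-\ii\omega)|}{1-\gamma^2|\psi(\omega)|^2}.
\end{equation}
Then \eqref{basic} with $J_{ij}=\sigma\xi_{ij}/\sqrt n$ is w.h.p.\ stable if $0<\sigma<\sigma_c$, and w.h.p.\ unstable if $\sigma>\sigma_c$.
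\end{theorem}

Without delays, \eqref{sigmac} is the value $r/(1+\gamma)$ of \cite{AT}. Section \ref{sec:effect} shows that delays are harmless for $\gamma\ge0$, while for $\gamma<0$ they can remove the whole stabilizing effect of predator--prey pairs. We do not treat the critical couplings, and we prove no converse in the sparse case of Theorem \ref{thm:may}.

\subsection*{Related work}
Thresholds for a common interaction delay or kernel were computed in \cite{JD,BLO,Pig,Yang}; see \cite{Fer} for a dynamical mean-field treatment of delayed Lotka--Volterra systems. In particular, Bimbard, Ledoux and Ostojic \cite{BLO} found the oscillatory instability at $\gamma<0$ when all delays are equal. To our knowledge, no sharp threshold had been proved for delays that vary from one interaction to another.

The closest work on nonlinear eigenvalue problems is by Shah and Zeng \cite{SZ}. They find the limiting spectrum of random matrix polynomials by studying the log-determinant at each fixed $z$, as we do in Theorem \ref{thm:bulk}. They rely on the covariance condition in the elliptic law of \cite{NO}, and they exclude outliers for Gaussian coefficients. A stability theorem has to exclude every single root from an unbounded region, and we do so under second moment assumptions.

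For ordinary eigenvalues, outliers of elliptic matrices were studied in \cite{OR} under a fourth moment assumption. Erd\H os, Kr\"uger and Renfrew \cite{EKR} treated variance profiles with all moments finite. The equation and the side condition in Definition \ref{def:dyson} are theirs, except that our coefficients depend on $z$. The method of excluding outliers through the tightness of a normalized determinant is due to Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG}, see also \cite{BZ}. The mixed moment condition in Theorem \ref{thm:ell} was proposed in \cite{BCG}, and the Gaussian elliptic case was treated in \cite{FG}. Matching polynomials, which arise in Section \ref{sec:det}, also appear in the second moment computation of Han and Song \cite{HanSong}.

\section{Main results}\label{sec:main}

\subsection{Random delay systems with several types}
Fix $\delta>0$ and let $\HH=\{\Re z>-\delta\}$. For a signed measure $\mu$ on $[0,\infty)$, write
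\[
\|\mu\|=\int e^{\delta y}|\mu|(dy),\qquad \widehat\mu(z)=\int e^{-zy}\mu(dy)\quad(z\in\HH).
\]
Each index $i\in[n]$ has a type $a(i)\in[q]$, where $q$ is fixed. There are $n_a=np^n_a$ indices of type $a$. We study
\begin{equation}\label{general}
\dot x_i(t)=-\int x_i(t-y)\,\nu_{a(i)}(dy)+\sum_{j\ne i}\int x_j(t-y)\,\mu_{ij}(dy).
\end{equation}
The $\nu_a$ are fixed signed measures with $\|\nu_a\|<\infty$. The pairs of random signed measures $(\mu_{ij},\mu_{ji})_{i<j}$ are independent, and for $i\ne j$ the law of $(\mu_{ij},\mu_{ji})$ depends only on $n$ and $(a(i),a(j))$. Put $d_a(z)=z+\widehat\nu_a(z)$. The characteristic roots in $\HH$ are the zeros of $\chi_n=\det M_n$, where $M_n(z)$ has diagonal entries $d_{a(i)}(z)$ and off-diagonal entries $-\widehat\mu_{ij}(z)$.

Let $X_{ij}=\widehat\mu_{ij}-\E\widehat\mu_{ij}$ and $X_{ii}=0$. For $i\ne j$ of types $a,b$, set
\[
m^n_{ab}(z)=n\E\widehat\mu_{ij}(z),\qquad s^n_{ab}(z)=n\E|X_{ij}(z)|^2,\qquad t^n_{ab}(z)=n\E X_{ij}(z)X_{ji}(z).
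\]
We use three assumptions.
\begin{enumerate}
\item[(A1)] We have $p_a^n\to p_a>0$. The functions $m^n_{ab},s^n_{ab},t^n_{ab}$ converge pointwise on $\HH$ to limits $m_{ab},s_{ab},t_{ab}$, and $m^n_{ab}(z)$ is bounded uniformly in $n$ and $z$.
\item[(A2)] Let $\zeta_1=\|\mu_{ij}\|$ and $\zeta_2=\|\mu_{ij}\|\,\|\mu_{ji}\|$. For $k=1,2$ and uniformly in $i\ne j$, we have $n^k\E\zeta_k^2=O(1)$ and $n^k\E[\zeta_k^2\1_{\zeta_k>\varepsilon}]\to0$ for all $\varepsilon>0$.
\item[(A3)] For all $z\in\HH$ and all types $a,b$, we have $|t_{ab}(z)|^2<s_{ab}(z)s_{ba}(z)$, and $\sqrt n(X_{ij}(z),X_{ji}(z))$ converges in law to a vector which is not almost surely contained in a complex affine line of $\C^2$.
\end{enumerate}
Under (A1)--(A2), Cauchy's estimates show that the convergence in (A1) is locally uniform. Hence $m_{ab}$ and $t_{ab}$ are analytic, $s_{ab}$ is continuous, and all three are bounded.

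\begin{definition}\label{def:dyson}
The \emph{Dyson equation} at $z\in\HH$, with unknown $g\in(\C\setminus\{0\})^q$, is
\begin{equation}\label{dyson}
\frac1{g_a}=d_a(z)-\sum_b t_{ab}(z)p_bg_b,\qquad a\in[q].
\end{equation}
Let $\varrho(z,g)$ be the spectral radius of the matrix $(|g_a|^2s_{ab}(z)p_b)_{a,b}$. We denote by $\Omega$ the set of $z\in\HH$ at which \eqref{dyson} has a solution with $\varrho(z,g)<1$, and we call $\mathcal B=\HH\setminus\Omega$ the \emph{bulk}.
\end{definition}

By Lemma \ref{lem:dyson} below, $\Omega$ is open, $\mathcal B$ is bounded, and this solution $g(z)$ is unique and analytic on $\Omega$. The mean interaction enters through
\[
\Lambda(z)=\det\big(\1_{a=b}-p_ag_a(z)m_{ab}(z)\big)_{a,b\in[q]},\qquad \mathcal O=\{z\in\Omega:\Lambda(z)=0\}.
\]

\begin{theorem}\label{thm:out}
Assume \textup{(A1)--(A2)}. Each point of $\Omega$ is the center of a disk on which there are deterministic analytic functions $\varphi_n$ and a tight sequence of random analytic functions $L_n$ such that
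\[
e^{-n\varphi_n+L_n}\chi_n\longrightarrow\Lambda
\]
locally uniformly, in probability. Moreover, if $x>-\delta$ and $\mathcal K\subset\{\Re z\ge x\}$ is a closed set, possibly unbounded, which is disjoint from $\mathcal B\cup\mathcal O$, then w.h.p.\ $\chi_n$ has no zero in $\mathcal K$.
\end{theorem}

The next theorem shows that the roots do reach the boundary of the bulk. With the convention $\sup\emptyset=-\delta$, define
\[
\alpha_n=\sup\{\Re z: z\in\HH,\ \chi_n(z)=0\},\qquad \alpha=\sup\{\Re z:z\in\mathcal B\cup\mathcal O\}.
\]

\begin{theorem}\label{thm:bulk}
Assume \textup{(A1)--(A3)}. Then $\frac1n\log|\chi_n|$ converges in probability in $L^1_{\rm loc}(\HH)$ to a deterministic function $\Phi$. Hence the counting measure of the roots, divided by $n$, converges vaguely in probability to $\frac1{2\pi}\Delta\Phi$. The support of this measure is contained in $\mathcal B$ and contains $\partial\Omega\cap\HH$. Finally, $\alpha_n\to\alpha$ in probability.
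\end{theorem}

The function $\Phi$ is determined by the finite system \eqref{mde} below.

\subsection{How the delays move the threshold}\label{sec:effect}

\begin{prop}\label{prop:effect}
The threshold \eqref{sigmac} has the following properties.
\begin{enumerate}[(i)]
\item We always have $r/(1+|\gamma|)\le\sigma_c\le r/(1+\gamma)$. In particular, $\sigma_c$ does not depend on the delays if $\gamma\ge0$.
\item If $\gamma<0$, then $\sigma_c<r/(1+\gamma)$ as soon as
\[
\Xi:=\frac{|\gamma|(2+r\E\Theta)^2}{(1+|\gamma|)^2}+\frac{|\gamma|r^2\Var\Theta}{1-|\gamma|}>1 .
\]
\item Let $\gamma<0$ and multiply all delays by $\lambda\to\infty$. If $\Theta$ has a density, then $\limsup\sigma_c\le r$. If $\Theta$ is a positive constant, then $\sigma_c\to r/(1+|\gamma|)$.
\end{enumerate}
\end{prop}

Thus, at a given mean delay, a large variance is enough to lower the threshold of a predator--prey system.

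\section{Outline of the paper}

\subsection{Proof strategy}
The argument has three parts.
\begin{enumerate}[(i)]
\item In Section \ref{sec:det} we fix $z$ and expand the determinant into orthogonal terms indexed by families of disjoint cycles. The coefficients are matching polynomials with complex weights, which we control by a Gaussian integral. We obtain a bounded second moment and an approximation of the determinant by an exponential. The way in which the entries depend on $z$ plays no role.
\item In Section \ref{sec:out} we let $z$ vary. Analyticity makes the approximation locally uniform, and an integrable second moment bound excludes roots of large modulus. This proves Theorem \ref{thm:out}.
\item In Section \ref{sec:bulk} we show that, just inside the bulk, $\Phi$ is strictly larger than the harmonic continuation of its values outside. This forces roots to accumulate on $\partial\Omega$ and proves Theorem \ref{thm:bulk}. The necessary bounds on small singular values are in Appendix \ref{app}.
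\end{enumerate}
The stability thresholds are deduced in Section \ref{sec:thr}.

\subsection{Notational preliminaries}

\emph{Matrices.} We write $[n]=\{1,\dots,n\}$, $\1$ for the all-ones vector, $\rho$ for the spectral radius, and $\|\cdot\|$, $\|\cdot\|_\HS$ for the operator and Hilbert--Schmidt norms. An $n\times n$ matrix is \emph{block constant} if its $(i,j)$ entry, including for $i=j$, depends only on $(a(i),a(j))$. For matrices $P,Q$ with nonnegative entries, Cauchy--Schwarz applied to the entries of their powers gives Kingman's inequality \cite{King}:
\begin{equation}\label{king}
\rho\big((\sqrt{P_{ij}Q_{ij}})_{i,j}\big)\le\sqrt{\rho(P)\rho(Q)} .
\end{equation}

\emph{Analytic functions.} Random analytic functions $f_n$ on a disk with $\sup_{n,z}\E|f_n(z)|^2<\infty$ form a tight sequence, by the mean value inequality and Montel's theorem. A tight sequence which tends to $0$ in probability at each point does so locally uniformly.

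\emph{Subharmonic functions.} A sequence of subharmonic functions on a domain, locally uniformly bounded above, either tends locally uniformly to $-\infty$ or has a subsequence converging in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Hor}. For such a sequence, local convergence in measure to a finite function therefore implies convergence in $L^1_{\rm loc}$.

\section{The normalized determinant: second moment and asymptotics}\label{sec:det}

Fix $K\ge1$ and $\theta\in(0,1)$, and suppose that $n_a\ge n/K$ for all $a$. In this section $W$ is a centered complex random matrix with zero diagonal and independent pairs $(W_{ij},W_{ji})_{i<j}$. These pairs may all have different laws. We assume that there are block constant matrices $S$ and $T=T^\top$, with $0\le S_{ij}\le K/n$ and $|T_{ij}|^2\le S_{ij}S_{ji}$, such that for $i\ne j$,
\begin{equation}\label{hyp}
\E|W_{ij}|^2\le S_{ij},\qquad \E W_{ij}W_{ji}=T_{ij},\qquad \E|W_{ij}W_{ji}|^2\le K/n^2,\qquad \rho(S)\le\theta .
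\end{equation}
Constants $C$ and $\theta_1<1$ depend only on $(q,K,\theta)$ and may change from line to line. The powers of $S$ are described by those of a $q\times q$ matrix with entries at most $K$ and spectral radius at most $\theta$. Together with \eqref{king}, this gives
\begin{equation}\label{powers}
\tr S^\ell\le q\theta^\ell,\qquad \1^\top S^\ell\1\le Cn\theta_1^\ell,\qquad \|T\|\le\rho\big((|T_{ij}|)\big)\le\theta .
\end{equation}
We set $A=I+\diag(T\1)-W$ and
\[
F=e^{-\1^\top T\1/2}\det A,\qquad N_{ab}=e^{-\1^\top T\1/2}\,\frac1n\sum_{a(i)=a,\ a(j)=b}\adj(A)_{ij}.
\]

A \emph{loop} $\lp$ is either an edge, or an unoriented cycle of length at least $3$, in the complete graph on $[n]$. Its size $|\lp|$ is its number of vertices. For an edge $\lp=\{i,j\}$ we put $w_\lp=W_{ij}W_{ji}-T_{ij}$. For a cycle, $w_\lp$ is the sum over its two orientations of the product of the entries of $W$ along it. Finally,
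\[
L=\sum_\lp\Big(w_\lp+\tfrac12\E w_\lp^2\Big)-\sum_{\ell\ge1}\frac{\tr T^\ell}{2\ell}.
\]

\begin{prop}\label{prop:det}
We have $\E|F|^2+\E|N_{ab}|^2+\E|L|^2\le C$. Suppose in addition that for all $\varepsilon>0$, uniformly in $i\ne j$,
\begin{equation}\label{lind}
n\E\big[|W_{ij}|^2\1_{|W_{ij}|>\varepsilon}\big]+n^2\E\big[|W_{ij}W_{ji}|^2\1_{|W_{ij}W_{ji}|>\varepsilon}\big]\to0 .
\end{equation}
Then $F-e^{-L}\to0$ and $N_{ab}-\1_{a=b}\,p^n_aF\to0$ in probability.
\end{prop}

The proof occupies the rest of the section.

\subsection{The matching polynomial}
Let $h=T\1$. For $V\subset[n]$, define
\[
R(V)=e^{-\1^\top T\1/2}\sum_{\mathcal M}\ \prod_{\{i,j\}\in\mathcal M}(-T_{ij})\prod_{i\notin V\text{ unmatched}}(1+h_i),
\]
where $\mathcal M$ runs over all partial matchings of $[n]\setminus V$. Let $R_*=\exp(\sum_{\ell\ge1}\tr T^\ell/2\ell)$. This number is bounded, because $T$ has rank at most $q$ and norm at most $\theta$.

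\begin{lemma}\label{lem:match}
For all $k\ge0$ and $a_1,\dots,a_k\in[q]$,
\begin{equation}\label{match}
\sum_{\substack{i_1,\dots,i_k\ \mathrm{distinct}\\ a(i_l)=a_l\ \forall l}}|R(\{i_1,\dots,i_k\})|^2\le C(k+1)^q\,n_{a_1}\cdots n_{a_k}.
\end{equation}
Moreover, $\max_{|V|\le k}|R(V)-R_*|\to0$ for each fixed $k$.
\end{lemma}

\begin{proof}
We use a complex version of the Gaussian representation of matching polynomials \cite{God,ACM}. By Takagi's factorization, $-T=BB^\top$, where $B$ has at most $q$ columns, the same range as $T$, and $\|B\|^2=\|T\|$. Let $\zeta$ be a standard real Gaussian vector and $y=B\zeta$. Then $\E y_iy_j=-T_{ij}$ and $|y|^2\le\theta|\zeta|^2$. By Wick's formula, the sum over matchings equals $\E\prod_{i\notin V}(1+h_i+y_i)$.

For a polynomial $f$ and a complex vector $c$, we have $\E f(\zeta+c)=\E[f(\zeta)e^{c^\top\zeta-c^\top c/2}]$. Take $c=-B^\top\1$, for which $Bc=h$, $c^\top\zeta=-\sum_iy_i$ and $c^\top c=-\1^\top T\1$. We obtain
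\begin{equation}\label{gauss}
R(V)=\E\Big[e^{-\sum_{i\in[n]}y_i}\prod_{i\notin V}(1+y_i)\Big].
\end{equation}

Let $x_1,\dots,x_N\ge0$ and $l\ge1$. The polynomial $\prod_j(x_j+u)$ has nonnegative coefficients and is at most $\exp(\sum_j(x_j-1)+Nu)$ for $u>0$. Bounding its $l$-th coefficient by means of its value at $u=l/N$, we get
\[
\sum_{i_1,\dots,i_l\text{ distinct}}\ \prod_{j\notin\{i_1,\dots,i_l\}}x_j\le l!\Big(\frac{eN}{l}\Big)^le^{\sum_j(x_j-1)}\le3(l+1)N^le^{\sum_j(x_j-1)}.
\]
The last bound also holds for $l=0$. Apply it within each type, with $x_j=|1+y_j|^2$. Since $x_j-1=2\Re y_j+|y_j|^2$, the linear terms cancel against the exponential in \eqref{gauss}. The squared modulus of the integrand, summed over the tuples in \eqref{match}, is thus at most $3^q(k+1)^qn_{a_1}\cdots n_{a_k}e^{|y|^2}$. Now \eqref{match} follows from Minkowski's inequality and $\E e^{|y|^2/2}\le(1-\theta)^{-q/2}$.

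The vector $y$ is constant on each type, so $\max_i|y_i|\le|\zeta|\sqrt{K/n}$. For fixed $\zeta$, the integrand in \eqref{gauss} therefore differs from $\exp(-\frac12\sum_iy_i^2)$ by $o(1)$, uniformly in $|V|\le k$. Both are bounded in modulus by $e^{k/2+\theta|\zeta|^2/2}$. We conclude by dominated convergence, since
\[
\E e^{-\frac12\zeta^\top B^\top B\zeta}=\exp\big(-\tfrac12\tr\log(I+B^\top B)\big)=R_* .\qedhere
\]
\end{proof}

\subsection{Orthogonality and second moments}
Let $\Gamma$ run over the sets of vertex-disjoint loops, including the empty set. Write $V(\Gamma)$ for its vertex set and $w(\Gamma)=\prod_{\lp\in\Gamma}(-w_\lp)$. Expand $\det A$ over permutations and write $W_{ij}W_{ji}=w_{\{i,j\}}+T_{ij}$ in each transposition. This gives
\begin{equation}\label{expand}
F=\sum_\Gamma w(\Gamma)R(V(\Gamma)).
\end{equation}
The variable $w(\Gamma)$ depends only on the pairs indexed by the edges of $\Gamma$, and integrating any one of these pairs gives zero. As $\Gamma$ is determined by its edge set, the terms of \eqref{expand} are orthogonal.

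We have $\E|w_\lp|^2\le K/n^2$ for an edge. For a cycle, $\E|w_\lp|^2$ is at most twice the sum over its orientations of the product of the entries of $S$. Hence $\sum_{|\lp|=\ell}\E|w_\lp|^2\le C\theta^\ell$, and $\E|L|^2\le C$. Next, write each $\Gamma$ with $k$ vertices as a tuple of distinct indices cut into loops, dividing by the number of such representations. Dropping the distinctness constraint yields
\begin{equation}\label{bk}
\sum_{|V(\Gamma)|=k}\E|w(\Gamma)|^2\le b_k,\quad\text{where}\quad\sum_kb_k\lambda^k=\exp\Big(\frac{K\lambda^2}2+2\sum_{\ell\ge3}\frac{\lambda^\ell\tr S^\ell}{\ell}\Big).
\end{equation}
By \eqref{powers} and Cauchy's estimate, $b_k\le C\theta_1^k$. Our bound on $\E|w(\Gamma)|^2$ depends only on the types of the indices in the tuple. By \eqref{match}, inserting the factor $|R(V(\Gamma))|^2$ in \eqref{bk} therefore costs at most $C(k+1)^q$. The terms of \eqref{expand} with $k$ vertices thus have a sum of $L^2$ norm at most $C\theta_1^k$. This proves $\E|F|^2\le C$. With the second part of Lemma \ref{lem:match}, it also proves
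\begin{equation}\label{FG}
F-R_*G\to0\quad\text{in }L^2,\qquad\text{where }G=\sum_\Gamma w(\Gamma).
\end{equation}

The expansion of the cofactors is
\[
N_{ab}=\frac1n\sum_{P,\Gamma}W_P\,w(\Gamma)\,R(V(P)\cup V(\Gamma)).
\]
Here $P$ is a self-avoiding directed path from a vertex of type $a$ to one of type $b$, disjoint from $\Gamma$, and $W_P$ is the product of the entries along $P$.

Paths reduced to one vertex occur only if $a=b$. By orthogonality in $\Gamma$, Cauchy--Schwarz in $P$ and \eqref{match}, their contribution with $|V(\Gamma)|=k$ has second moment at most $C(k+2)^qb_k$. As above, their total contribution is bounded in $L^2$ and equals $p^n_aR_*G+o(1)$.

For the other paths, terms with different edge sets are orthogonal. An edge set covering $k$ vertices comes from at most $k$ pairs $(P,\Gamma)$, since the first vertex of $P$ determines the pair. By \eqref{match} and \eqref{powers}, the terms covering $k$ vertices have a sum of second moment at most
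\[
\frac{Ck(k+1)^q}{n^2}\sum_{\ell=1}^{k-1}(\1^\top S^\ell\1)\,b_{k-\ell-1}\le\frac{C\theta_1^k}n .
\]
Both assertions on $N_{ab}$ follow.

\subsection{Approximation by an exponential}
Assume \eqref{lind}, and put
\[
G(\lambda)=\sum_\Gamma w(\Gamma)\lambda^{|V(\Gamma)|},\qquad H(\lambda)=\sum_\lp\Big(w_\lp\lambda^{|\lp|}+\tfrac12\lambda^{2|\lp|}\E w_\lp^2\Big).
\]
By \eqref{FG}, it remains to show that $G(1)-e^{-H(1)}\to0$ in probability. The bounds above show that $G$ and $H$ are tight as analytic functions on a disk of radius larger than $1$. So it suffices to prove that each fixed Taylor coefficient of $G-e^{-H}$ tends to $0$ in probability.

\emph{Truncation.} Choose $\varepsilon_n\to0$ slowly. Truncate each variable $W_{ij}$, and separately each variable $w_{\{i,j\}}$, at modulus $\varepsilon_n$, and recenter. By \eqref{lind}, the changes have second moments $o(n^{-1})$ and $o(n^{-2})$ respectively. Variables attached to different edges remain independent. By orthogonality, each fixed coefficient of $G$ or $H$ changes by $o(1)$ in $L^2$. We may therefore assume that all these variables are bounded by $2\varepsilon_n\le1$. The relation between $w_{\{i,j\}}$ and $W_{ij}W_{ji}$ is not used again.

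\emph{Power sums.} Fix $\ell$. Since $\max_{|\lp|=\ell}|w_\lp|\to0$, we have $\E\sum_{|\lp|=\ell}|w_\lp|^j\to0$ for $j\ge3$. In the variance of $\sum_{|\lp|=\ell}w_\lp^2$, only loops sharing an edge contribute. Equal loops contribute $o(1)$, by the case $j=4$. Two distinct cycles sharing an edge form a graph with $v$ vertices and $e>v$ edges, and their covariance is $O(n^{-e})$. So the variance tends to $0$. Consequently, if
\[
\Pi(\lambda)=\prod_\lp\big(1-w_\lp\lambda^{|\lp|}\big),
\]
each coefficient of $\log\Pi+H$, and hence of $\Pi-e^{-H}$, tends to $0$ in probability.

\emph{Overlapping loops.} The $k$-th coefficient of $\Pi-G$ is the sum of $\prod_{\lp\in\mathcal F}(-w_\lp)$ over the sets $\mathcal F$ of loops, of total size $k$, which are not vertex-disjoint. Expand its second moment as a sum over pairs $(\mathcal F,\mathcal F')$, and consider the graph formed by all their loops. There are boundedly many isomorphism types of pairs. Once orientations are chosen, the expectation factorizes over the edges, and it vanishes unless each edge is used at least twice. By Cauchy--Schwarz, an edge then contributes $O(n^{-1})$. This improves to $O(n^{-3/2})$ if the edge is itself a member of $\mathcal F$ or $\mathcal F'$, and to $O(n^{-2})$ if it is a member of both.

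A connected component with $v$ vertices and $e$ edges has at most $n^v$ labelings. If it is a tree, all its edges are members of both sets, so its total weight is $O(n^{1-e})$. Otherwise its total weight is $O(1)$, and it is $o(1)$ unless $v=e$ and none of its edges is a member of $\mathcal F\cup\mathcal F'$. In this last case every edge lies on a cycle, so the component is a single cycle. Up to $o(1)$, we are left with pairs for which each component contains at most one loop of $\mathcal F$. There are no such pairs, as $\mathcal F$ is not vertex-disjoint. This completes the proof of Proposition \ref{prop:det}. \qed

\section{Outside the bulk: proof of Theorem \ref{thm:out}}\label{sec:out}

For a solution $g$ of \eqref{dyson}, define
\[
\kappa(z,g)=\rho\big((|g_a|^2|t_{ab}|p_b)_{a,b}\big),\qquad \varphi(z,g)=-\sum_ap_a\log g_a+\frac12\sum_{a,b}p_ap_b\,g_at_{ab}g_b,
\]
with any local choice of the logarithms. The following lemma is a version of the corresponding statement in \cite{EKR}.

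\begin{lemma}\label{lem:dyson}
\begin{enumerate}[(i)]
\item If $\lambda>0$ and $|t_{ab}|^2\le\lambda^2s_{ab}s_{ba}$ for all $a,b$, then $\kappa\le\lambda\varrho$. In particular $\kappa\le\varrho$.
\item At most one solution has $\kappa<1$. It persists under small changes of $(d,t,p)$, and depends on them analytically.
\item For $z\in\HH$ with $|z|$ large, there is a solution with $|g_a|\le2/|z|$, analytic in $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix defining $\kappa$ is similar to $(|g_at_{ab}g_b|\sqrt{p_ap_b})$. So (i) is \eqref{king}, applied to the matrix defining $\varrho$ and its transpose. Two solutions satisfy $g_a-g_a'=g_ag_a'\sum_bt_{ab}p_b(g_b-g_b')$. If both have $\kappa<1$, the matrix $(|g_ag'_at_{ab}|p_b)$ has spectral radius less than $1$ by \eqref{king}, so $g=g'$. The matrix $I-(g_a^2t_{ab}p_b)$ is invertible when $\kappa<1$, and the implicit function theorem gives the rest of (ii). For (iii), the functions $d_a(z)-z$ and $t_{ab}(z)$ are bounded. Hence $g\mapsto((d_a-\sum_bt_{ab}p_bg_b)^{-1})_a$ is a contraction of the closed polydisk of radius $2/|z|$ when $|z|$ is large.
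\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:out}]
Put $d^n_a=d_a+m^n_{aa}/n$ and $D_n=\diag(d^n_{a(i)})$, and let $U$ be the $n\times q$ matrix $(\1_{a(i)=a})$. Then
\[
M_n=D_n-X-\tfrac1nUm^nU^\top .
\]
Suppose that $g^n$ solves \eqref{dyson} with $(d^n,t^n,p^n)$ in place of $(d,t,p)$, and let $\varphi_n$ be the corresponding value of $\varphi$. For $i,j$ of types $a,b$, set
\[
W_{ij}=g_a^nX_{ij},\qquad S_{ij}=|g_a^n|^2s^n_{ab}/n,\qquad T_{ij}=g_a^nt^n_{ab}g_b^n/n .
\]
The Dyson equation says exactly that $\diag(g^n_{a(i)})(D_n-X)=A$. Therefore
\begin{equation}\label{centered}
\det(D_n-X)=e^{n\varphi_n}F,
\end{equation}
and, when $F\ne0$, Sylvester's determinant identity gives
\begin{equation}\label{sylv}
\chi_n=e^{n\varphi_n}F\,\det\Big(\1_{a=b}-\frac1F\sum_{c\in[q]}N_{ac}\,g^n_c\,m^n_{cb}\Big)_{a,b}.
\end{equation}

\emph{Small disks.} On a small disk around a point of $\Omega$, Lemma \ref{lem:dyson}(ii) provides analytic solutions $g^n$ for large $n$. They converge uniformly to $g$, and $\rho(S)\le\theta<1$ on the disk. Since $|X_{ij}|\le\|\mu_{ij}\|+O(1/n)$, assumption (A2) implies \eqref{hyp}, uniformly on the disk, and \eqref{lind}. The quantities $F$, $N_{ab}$ and $L_n:=L$ are analytic in $z$. By Proposition \ref{prop:det} they are tight, and so
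\[
e^{L_n}F\to1,\qquad N_{ab}/F\to\1_{a=b}\,p_a
\]
locally uniformly in probability. The first assertion now follows from \eqref{sylv}. By a finite covering, a compact subset of $\Omega\setminus\mathcal O$ contains no root w.h.p.

\emph{Large $|z|$.} Take for $g^n$ the solution of Lemma \ref{lem:dyson}(iii), which exists for $|z|$ larger than a constant independent of $n$. There is $c>0$ such that, for all complex $\lambda$ with $|\lambda|\le c|z|$, the triple $(\lambda W,|\lambda|^2S,\lambda^2T)$ satisfies \eqref{hyp} with $\theta=1/2$ and a fixed $K$. By Proposition \ref{prop:det}, the associated $F$ and $N_{ab}$ are uniformly bounded $L^2$-valued analytic functions of $\lambda$ on this disk. At $\lambda=0$ we have $F=1$, $\partial_\lambda F=-\tr W=0$ and $N_{ab}=\1_{a=b}p_a^n$. Schwarz's lemma then gives, at $\lambda=1$,
\[
\E f(z)\le C|z|^{-4},\qquad\text{where } f=|F-1|^2+\sum_{a,b}\big|(N_{ab}-\1_{a=b}\,p_a^n)g_b^n\big|^2 .
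\]
The function $f$ is subharmonic in $z$. By the mean value inequality on disks of radius $\min(1,x+\delta)$,
\[
\E\sup_{\Re z\ge x,\ |z|\ge R}f(z)\le C_x\int_{|z|\ge R-1}|z|^{-4}\,d^2z\le C_x'R^{-2}.
\]
Recall that $m^n$ is bounded and $g^n=O(1/|z|)$. If $R$ is large and the supremum is below a small constant, then \eqref{sylv} does not vanish on $\{\Re z\ge x,\ |z|\ge R\}$. Applying the first step to $\mathcal K\cap\{|z|\le R\}$, we find that the probability of a root in $\mathcal K$ has limsup $O(R^{-2})$. Let $R\to\infty$.
\end{proof}

\section{Inside the bulk: proof of Theorem \ref{thm:bulk}}\label{sec:bulk}

\subsection{The log-determinant at a fixed point}
For an $n\times n$ matrix $M$ and $\eta\ge0$, let
\[
\Phi_\eta(M)=\frac1{2n}\log\det(MM^*+\eta^2).
\]
We fix $z$ and omit it from the notation. The first lemma is a standard consequence of Hermitization.

\begin{lemma}\label{lem:mde}
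Let $M=\diag(d_{a(i)})-X+B$, where $B$ is deterministic with $\|B\|_\HS=O(1)$, and $X$ is centered, with zero diagonal and independent pairs. Suppose that $p^n_a\to p_a>0$ and that, uniformly in $i\ne j$ of types $a,b$,
\[
n\E|X_{ij}|^2\to s_{ab},\qquad n\E X_{ij}X_{ji}\to t_{ab},\qquad n\E[|X_{ij}|^2\1_{|X_{ij}|>\varepsilon}]\to0\quad(\varepsilon>0).
\]
Let $\eta>0$. The averages over type $a$ of the diagonal entries of $\eta(MM^*+\eta^2)^{-1}$ and $\eta(M^*M+\eta^2)^{-1}$ converge in probability to numbers $v_a>0$ and $\tilde v_a>0$. These satisfy $\sum_ap_av_a=\sum_ap_a\tilde v_a=:\bar v(\eta)$ and, for some $u\in\C^q$,
\begin{equation}\label{mde}
\begin{gathered}
u_a=\overline{f_a}/Z_a,\qquad v_a=\tilde y_a/Z_a,\qquad \tilde v_a=y_a/Z_a,\qquad Z_a=|f_a|^2+y_a\tilde y_a,\\
f_a=d_a-\sum_bt_{ab}p_bu_b,\qquad y_a=\eta+\sum_bs_{ab}p_b\tilde v_b,\qquad \tilde y_a=\eta+\sum_bs_{ba}p_bv_b .
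\end{gathered}
\end{equation}
Moreover, $\Phi_\eta(M)$ converges in $L^1$ to $\Phi_\eta:=\log\eta+\int_\eta^\infty(x^{-1}-\bar v(x))\,dx$, which depends only on $\eta$ and $(d,s,t,p)$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the Hermitian matrix with $2\times2$ blocks $h_{ij}=\left(\begin{smallmatrix}0&M_{ij}\\ \overline{M_{ji}}&0\end{smallmatrix}\right)$, and let $\mathcal R=(\mathcal H-\ii\eta)^{-1}$. The average of the blocks $\mathcal R_{ii}$ over type $a$ has the form $Q_a=\left(\begin{smallmatrix}\ii v_a&\overline{u_a}\\u_a&\ii\tilde v_a\end{smallmatrix}\right)$, where $v_a,\tilde v_a$ are the two averages in the statement. By the resolvent identity, removing $B$ changes $Q_a$ by $O(n^{-1/2})$, so we take $B=0$. Changing or deleting one block row and column changes $Q_a$ by $O(1/n)$, since the perturbation has bounded rank. By Azuma's inequality, $Q_a-\E Q_a\to0$ in probability.

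Let $\mathcal R^{(i)}$ be the resolvent with the $i$-th block row and column deleted. Schur's formula reads
\[
\mathcal R_{ii}^{-1}=h_{ii}-\ii\eta-\sum_{j,k\ne i}h_{ij}\mathcal R^{(i)}_{jk}h_{ki}.
\]
The blocks $h_{ij}$, $j\ne i$, are centered, independent, and independent of $\mathcal R^{(i)}$. The sum of the terms $j\ne k$ has second moment $O(n^{-2}\E\|\mathcal R^{(i)}\|_\HS^2)=O(1/n)$. By the Lindeberg condition, the sum of the terms $j=k$ differs from its conditional mean by $o(1)$ in probability. Hence every limit point of $(\E Q_a)_a$ satisfies
\[
Q_a^{-1}=\begin{pmatrix}-\ii y_a&f_a\\ \overline{f_a}&-\ii\tilde y_a\end{pmatrix},
\]
which is \eqref{mde}, and has positive definite imaginary part. In the algebra of $q$-tuples of $2\times2$ matrices, this equation has the form $Q^{-1}=h-\ii\eta-\mathcal S(Q)$, with $h$ Hermitian and $\mathcal S$ linear and positivity preserving. Such an equation has only one solution with positive definite imaginary part \cite{HRS}, so $Q_a$ converges. The identity $\sum p_av_a=\sum p_a\tilde v_a$ holds because $MM^*$ and $M^*M$ have the same spectrum.

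Finally, $\Phi_\eta(M)$ is given by the same integral as $\Phi_\eta$, with $\frac xn\tr(MM^*+x^2)^{-1}$ in place of $\bar v(x)$. The integrand lies between $0$ and $\|M\|_\HS^2/(nx^3)$, and dominated convergence applies.
\end{proof}

To let $\eta\to0$, we need the following estimate, proved in Appendix \ref{app}.

\begin{lemma}\label{lem:small}
Let $M$ have deterministic diagonal, independent pairs $(M_{ij},M_{ji})_{i<j}$, and $\E\|M\|_\HS^2=O(n)$. Let $M'$ be an independent copy. Suppose that for some $c_0>0$, for all large $n$, all $i\ne j$ and all unit vectors $(\beta_1,\beta_2)\in\C^2$,
\begin{equation}\label{anti}
\P\Big(c_0\le\sqrt n\,\big|\beta_1(M_{ij}-M'_{ij})+\beta_2(M_{ji}-M'_{ji})\big|\le1/c_0\Big)\ge c_0 .
\end{equation}
Then for each $\varepsilon>0$ there is $\eta=\eta(\varepsilon,c_0)>0$ such that w.h.p.\ $0\le\Phi_\eta(M)-\Phi_0(M)\le\varepsilon$.
\end{lemma}

Assumption (A3) implies \eqref{anti}, by the portmanteau theorem and the compactness of the unit sphere. Under (A1)--(A3), the two lemmas show that $\Phi(z):=\lim_{\eta\downarrow0}\Phi_\eta(z)$ is finite, and that both $\Phi_0(M_n(z))$ and $\Phi_0(D_n(z)-X(z))$ converge to it in probability, for every $z\in\HH$. By \eqref{centered} and Proposition \ref{prop:det},
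\begin{equation}\label{outside}
\Phi(z)=\Re\varphi(z,g(z)),\qquad z\in\Omega .
\end{equation}

\subsection{A strict inequality}
The function $\varphi$ does not involve the variances $s_{ab}$. We use this to compare with a model of smaller variance, for which $z$ is outside the bulk. The monotonicity of the log-determinant under added Gaussian noise goes back to \'Sniady \cite{Sni}.

\begin{lemma}\label{lem:strict}
Let $g$ solve \eqref{dyson} at $z$. Suppose that for some $\lambda_0\in(0,1)$ we have $|t_{ab}|^2<\lambda_0^2s_{ab}s_{ba}$ for all $a,b$, and $1<\varrho(z,g)<1/\lambda_0$. Then $\lim_{\eta\downarrow0}\Phi_\eta>\Re\varphi(z,g)$.
\end{lemma}

\begin{proof}
Let $X^{\lambda_0}$ have zero diagonal and independent centered complex Gaussian pairs, with $n\E|X^{\lambda_0}_{ij}|^2=\lambda_0s_{ab}$ and $n\E X^{\lambda_0}_{ij}X^{\lambda_0}_{ji}=t_{ab}$. Such pairs exist by the first assumption. Let $X'$ be an independent matrix with zero diagonal and independent circularly symmetric Gaussian entries of variance $s_{ab}/n$. For $\lambda\in[\lambda_0,1]$, put
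\[
M^\lambda=\diag(d_{a(i)})-X^{\lambda_0}-\sqrt{\lambda-\lambda_0}\,X'.
\]
Lemma \ref{lem:mde} applies to $M^\lambda$ with $\lambda s$ in place of $s$. We mark the limits with a superscript $\lambda$, so that $\Phi^1_\eta=\Phi_\eta$. Since $\lambda_0\varrho(z,g)<1$, formula \eqref{centered} and Proposition \ref{prop:det} apply to $M^{\lambda_0}$ and give $\Phi_0(M^{\lambda_0})\to\Re\varphi(z,g)$ in probability. Hence $\Phi_\eta^{\lambda_0}\ge\Re\varphi(z,g)$.

Direct differentiation gives
\[
\partial_{M_{ij}}\partial_{\overline{M_{ij}}}\log\det(MM^*+\eta^2)=\eta^2\,[(MM^*+\eta^2)^{-1}]_{ii}\,[(M^*M+\eta^2)^{-1}]_{jj}.
\]
Apply the heat equation to $\E\Phi_\eta(M^\lambda)$ and let $n\to\infty$. With $s_*=\min_{a,b}s_{ab}>0$, we obtain
\[
\Phi_\eta-\Phi_\eta^{\lambda_0}=\frac12\int_{\lambda_0}^1\sum_{a,b}p_ap_bs_{ab}v_a^\lambda\tilde v_b^\lambda\,d\lambda\ge\frac{s_*}2\int_{\lambda_0}^1\bar v^\lambda(\eta)^2\,d\lambda .
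\]
By Fatou's lemma, it suffices to prove that $\liminf_{\eta\downarrow0}\bar v^\lambda(\eta)>0$ whenever $1/\varrho(z,g)<\lambda\le1$.

Suppose instead that $\bar v^\lambda\to0$ along a sequence $\eta\to0$, and consider \eqref{mde} with $\lambda s$ in place of $s$. Then $y_a,\tilde y_a\to0$, while $Z_a=\tilde y_a/v_a\ge\lambda s_*p_a$. Thus $|u_a|\le Z_a^{-1/2}$ is bounded, and so is $f_a$. Along a subsequence, $u$ converges to a solution $u^0$ of \eqref{dyson}, and $1/Z_a\to|u_a^0|^2$. The positive vector $\tilde v$ satisfies $\tilde v_a\ge\lambda Z_a^{-1}\sum_bs_{ab}p_b\tilde v_b$, so the matrix $(\lambda Z_a^{-1}s_{ab}p_b)$ has spectral radius at most $1$. In the limit, $\lambda\varrho(z,u^0)\le1$. By Lemma \ref{lem:dyson}(i), $\kappa(z,u^0)\le\lambda_0/\lambda<1$ and $\kappa(z,g)\le\lambda_0\varrho(z,g)<1$. By uniqueness $u^0=g$, which contradicts $\lambda\varrho(z,g)>1$.
\end{proof}

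\subsection{Accumulation of roots on the boundary}

\begin{proof}[Proof of Theorem \ref{thm:bulk}]
The subharmonic function $\frac1n\log|\chi_n|$ is at most $\frac12\log(\|M_n\|_\HS^2/n)$. By (A2), its supremum on each compact set is bounded above in probability. It converges to $\Phi$ in probability at each point, hence locally in measure by Fubini's theorem, hence in $L^1_{\rm loc}$. Taking Laplacians gives the convergence of the counting measures. By \eqref{outside}, $\Phi$ is harmonic on $\Omega$, so the limit is supported in $\mathcal B$.

Let $z_0\in\partial\Omega\cap\HH$. On $\Omega$ we have $|g_a|^2s_{aa}p_a<1$. Hence $g_a$ stays bounded near $z_0$, and so does $1/g_a$ by \eqref{dyson}. A limit point $g^0$ of $g(z)$ as $z\to z_0$ solves \eqref{dyson} at $z_0$, with $\varrho(z_0,g^0)\le1$. Equality holds because $z_0\notin\Omega$. By (A3), we can choose $\lambda_0<1$ with $|t_{ab}|^2<\lambda_0^2s_{ab}s_{ba}$ near $z_0$. Then $\kappa(z_0,g^0)\le\lambda_0$. So $g^0$ extends to an analytic solution $\tilde g$ on a small disk $\DD$ around $z_0$, on which $\varrho(z,\tilde g(z))<1/\lambda_0$ and $\kappa<1$. By uniqueness, $\tilde g=g$ on $\Omega\cap\DD$.

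Each $\log s_{ab}$ is subharmonic, because $s^n_{ab}$ is the squared norm of an $L^2$-valued analytic function and converges locally uniformly to $s_{ab}>0$. By \eqref{king}, the logarithm of the spectral radius of a positive matrix is a convex nondecreasing function of the logarithms of its entries. Hence $\log\varrho(z,\tilde g(z))$ is subharmonic on $\DD$. It vanishes at $z_0$ and is negative on the nonempty open set $\Omega\cap\DD$. By the maximum principle and continuity, it is positive on a nonempty open subset of $\DD$.

On that subset, $\Phi>\Re\varphi(z,\tilde g(z))$ by Lemma \ref{lem:strict}, whereas equality holds on $\Omega\cap\DD$. Since $\Re\varphi(z,\tilde g(z))$ is harmonic on $\DD$, the function $\Phi$ cannot agree almost everywhere on $\DD$ with a harmonic function. By Weyl's lemma, $\Delta\Phi$ charges $\DD$. The disk can be taken arbitrarily small, so $z_0$ is in the support.

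It remains to treat $\alpha_n$. For $\varepsilon>0$, Theorem \ref{thm:out} with $\mathcal K=\{\Re z\ge\alpha+\varepsilon\}$ gives $\alpha_n\le\alpha+\varepsilon$ w.h.p. For the lower bound, assume $\alpha>-\delta$ and let $\alpha'=\sup\{\Re z:z\in\mathcal B\}$. If $\alpha=\alpha'$, this supremum is attained at a point of $\partial\Omega\cap\HH$, and every neighborhood of that point contains roots w.h.p. If $\alpha>\alpha'$, the half-plane $\{\Re z>\alpha'\}$ lies in $\Omega$. The zeros of $\Lambda$ in it are isolated, since $\Lambda\to1$ at infinity. By Theorem \ref{thm:out} and Rouch\'e's theorem, every neighborhood of such a zero contains a root w.h.p. In both cases $\alpha_n\ge\alpha-\varepsilon$ w.h.p.
\end{proof}

\section{Proof of the stability thresholds}\label{sec:thr}

\begin{proof}[Proof of Theorem \ref{thm:may}]
Let $\sigma<r$, in either model, and choose $\delta>0$ with $\sigma e^{\delta\tau_*}<r-\delta$. For $z\in\HH$, take $q=1$ and
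\[
W_{ij}=\frac{J_{ij}e^{-z\tau_{ij}}}{z+r},\qquad S_{ij}=\frac{\sigma^2e^{2\delta\tau_*}}{n|z+r|^2},\qquad T=0 .
\]
Then \eqref{hyp} holds uniformly on $\HH$, and $\chi_n=(z+r)^nF$. Condition \eqref{lind} follows from dominated convergence and $n\pi_n\to\infty$. Proposition \ref{prop:det} does not require the entries to be identically distributed. So the two steps in the proof of Theorem \ref{thm:out} apply, with $g^n=1/(z+r)$ and $m^n=0$, and show that w.h.p.\ $F$ has no zero in $\{\Re z\ge0\}$.

Now let $\sigma>r$ in model (i). Write $M(z)$ for the matrix with determinant $\chi_n(z)$, and put
\[
U_n(z)=\Phi_0(M(z))-\log|z+r| .
\]
The matrix $M(0)$ does not involve the delays. Lemmas \ref{lem:mde} and \ref{lem:strict} apply to it, with $d=r$, $s=\sigma^2$, $t=0$ and $g=1/r$. They give $\varepsilon>0$ such that, for every $\eta>0$, w.h.p.\ $\Phi_\eta(M(0))\ge\log r+3\varepsilon$. For $|z|\le1$, the matrices $M(z)$ satisfy \eqref{anti} with a common $c_0$, since the numbers $|e^{-z\tau_{ij}}|$ lie in $[e^{-\tau_*},e^{\tau_*}]$. Fix $\eta=\eta(\varepsilon,c_0)$ as in Lemma \ref{lem:small}. On the event $\sum\xi_{ij}^2\le2n^2$, which holds w.h.p., the Hoffman--Wielandt inequality for singular values gives
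\[
|\Phi_\eta(M(z))-\Phi_\eta(M(0))|\le\frac{\|M(z)-M(0)\|_\HS}{\eta\sqrt n}\le\frac{C|z|}\eta,\qquad|z|\le1 .
\]
Hence there is a disk $\DD_1\subset\{\Re z>0\}$, close to $0$, such that $U_n(z)\ge\varepsilon$ w.h.p.\ for each $z\in\DD_1$. On the other hand, $U_n(z)\to0$ in probability for each $z$ in a disk $\DD_2\subset\{\Re z>\sigma\}$, by Proposition \ref{prop:det} with $S_{ij}=\sigma^2/(n|z+r|^2)$.

Suppose that, along a subsequence, the probability of having no root in $\{\Re z>0\}$ stays bounded away from $0$. By Fubini's theorem, we can then select realizations for which $U_n$ is harmonic and uniformly bounded above on this half-plane, tends to $0$ in measure on $\DD_2$, and is at least $\varepsilon$ on $\DD_1$ outside a set of measure $o(1)$. By Harnack's inequality, a further subsequence converges to a harmonic function. This function vanishes on $\DD_2$ and is at least $\varepsilon$ on $\DD_1$, which is impossible.
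\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ell}]
Choose $\delta\in(0,r)$ with $\E e^{2\delta\Theta}<\infty$. The system is \eqref{general} with $q=1$, where $\mu_{ij}$ is the mass $J_{ij}$ placed at $\tau_{ij}$. We have
\[
d(z)=z+r,\qquad m=0,\qquad s(z)=\sigma^2\E e^{-2\tau_{12}\Re z},\qquad t(z)=\sigma^2\gamma\,\E e^{-z\Theta}.
\]
Assumptions (A1)--(A2) hold by dominated convergence. By Cauchy--Schwarz, both $|t|$ and $n|\E X_{12}\overline{X_{21}}|$ are at most $|\gamma|s$, which gives (A3). Also $\Lambda=1$.

Put $k=t/s$ and $\zeta=1/(g\sqrt s)$. Then $\varrho=|\zeta|^{-2}$, and \eqref{dyson} reads $d/\sqrt s=\zeta+k/\zeta$. Since $|k|<1$, the map $\zeta\mapsto\zeta+k/\zeta$ sends $\{|\zeta|>1\}$ onto the complement of the filled ellipse $\{\zeta+k\bar\zeta:|\zeta|\le1\}$. Inverting the real-linear map $\zeta\mapsto\zeta+k\bar\zeta$, we find that
\[
z\in\Omega\iff\sigma<\Sigma(z):=\frac{|z+r-k(z)(\bar z+r)|}{(1-|k(z)|^2)\,(\E e^{-2\tau_{12}\Re z})^{1/2}} .
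\]
The function $\Sigma$ does not depend on $\sigma$. On $\{\Re z\ge0\}$ it is continuous and positive, and it tends to infinity with $|z|$. So it attains a minimum $\sigma_*$ there.

This minimum is not attained in the open half-plane. Indeed, for $\sigma=\sigma_*$ the solution $g$ with $|\zeta|\ge1$ exists throughout that half-plane. It is analytic, being a simple root of $tg^2-dg+1=0$. The subharmonic function $s|g|^2$ is at most $1$ and tends to $0$ at infinity, so it cannot equal $1$ at an interior point. Since $k(\ii\omega)=\gamma\psi(\omega)$, we conclude that $\sigma_*=\sigma_c$.

If $\sigma<\sigma_c$, then $\{\Re z\ge0\}\subset\Omega$, and Theorem \ref{thm:out} gives stability. If $\sigma>\sigma_c$, then $\mathcal B$ meets $\{\Re z>0\}$ by the continuity of $\Sigma$. Thus $\alpha>0$, and Theorem \ref{thm:bulk} gives instability.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:effect}]
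The function minimized in \eqref{sigmac} is
\[
f(\omega)=|r+\ii\omega|\,\frac{|1-\gamma\psi(\omega)e^{-2\ii\arctan(\omega/r)}|}{1-\gamma^2|\psi(\omega)|^2}.
\]
We have $f(\omega)\ge r/(1+|\gamma\psi(\omega)|)$ and $f(0)=r/(1+\gamma)$, which proves (i). For $\gamma<0$, inserting $\psi(\omega)=\exp(-\ii\omega\E\Theta-\frac12\omega^2\Var\Theta+o(\omega^2))$ gives
\[
\log f(\omega)=\log f(0)+\frac{(1-\Xi)\omega^2}{2r^2}+o(\omega^2),
\]
which proves (ii). In (iii), $\psi(\omega)$ becomes $\psi(\lambda\omega)$. If $\Theta$ has a density, take $\omega=\lambda^{-1/2}$ and use the Riemann--Lebesgue lemma. If $\Theta$ is constant, take $\omega=\pi/(\lambda\Theta)$ and use (i).
\end{proof}

\appendix
\section{Small singular values}\label{app}

We prove Lemma \ref{lem:small}. The ingredients are invertibility via distances \cite{RV}, decoupling \cite{CTV}, and the estimate of Tao and Vu on intermediate singular values \cite{TV}. Least singular value bounds for identically distributed pairs are in \cite{NO,CO}. We give a proof because our pairs have different laws.

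Let $Y=\sqrt nM$, with singular values $\sigma_1(Y)\ge\dots\ge\sigma_n(Y)$. Constants $c,C$ depend only on $c_0$. We use the following consequence of \eqref{anti} and of the Kolmogorov--Rogozin inequality \cite{Ess}, applied to the real or the imaginary part. Let $(x_j,y_j)$ be distinct off-diagonal pairs of $Y$, and suppose that at least $\ell$ of the deterministic vectors $(\alpha_j,\beta_j)\in\C^2$ have norm at least $u>0$. Then
\begin{equation}\label{KR}
\sup_{w\in\C}\P\Big(\Big|\sum_j(\alpha_jx_j+\beta_jy_j)-w\Big|\le u\Big)\le C/\sqrt\ell .
\end{equation}

\subsection{The least singular value}
We show that w.h.p.\ $\sigma_n(Y)\ge n^{-20}$. After adding to the diagonal independent variables, uniform on $[0,e^{-n}]$, we may assume that all principal submatrices are invertible. It suffices to prove $\sigma_n(Y)>n^{-19}$ for the modified matrix. Let $k=\lfloor n/\log^2n\rfloor$. Call $v\ne0$ \emph{spread} if at least $k$ of its coordinates have modulus at least $n^{-5}|v|$.

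\emph{Step 1: near-null vectors are spread.} Let $\mathcal E$ be the event that $\|Y\|\le n^2$ and that, for every unit vector $v$ supported on at most $k$ coordinates, each of $Yv$ and $Y^\top v$ has at least three coordinates of modulus at least $1/n$.

Fix such a $v$. It has a coordinate of modulus at least $n^{-1/2}$. The variables $(Yv)_i$, for $i$ outside the support of $v$, are independent. By \eqref{anti}, each has modulus at least $c_0n^{-1/2}/2$ with probability at least $c_0/2$. So at least three of them do, except with probability $e^{-cn}$. The same holds for $Y^\top$. The set of these vectors $v$ has an $n^{-3}$-net of size $e^{O(k\log n)}=e^{o(n)}$, and $\|Y\|\le n^2$ w.h.p.\ by Markov's inequality. Hence $\mathcal E$ holds w.h.p.

On $\mathcal E$, a unit vector $v$ is spread as soon as all but at most two coordinates of $Yv$, or of $Y^\top v$, have modulus at most $n^{-2}$. Otherwise $v$ would be within $n^{-9/2}$ of a vector supported on at most $k$ coordinates, contradicting the definition of $\mathcal E$.

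\emph{Step 2: reduction to one row.} Let $\Delta_i$ be the distance from the $i$-th row of $Y$ to the span of the other rows. If $\mathcal E$ holds and $\sigma_n(Y)\le n^{-19}$, there is a spread unit vector $v$ with $|Y^\top v|\le n^{-19}$. Then $\Delta_i\le n^{-14}$ for at least $k$ indices $i$. Therefore
\begin{equation}\label{onerow}
\P\big(\mathcal E,\ \sigma_n(Y)\le n^{-19}\big)\le\frac nk\max_i\P\big(\mathcal E,\ \Delta_i\le n^{-14}\big).
\end{equation}
We treat $i=n$, the other rows being identical. Write $Y=\left(\begin{smallmatrix}Y_0&y\\x^\top&Y_{nn}\end{smallmatrix}\right)$, $G=Y_0^{-1}$ and $G_*=\max_{j,l}|G_{jl}|$. The vector $(-Gy,1)$ is annihilated by the first $n-1$ rows. On $\mathcal E$ we have $\|G\|\ge n^{-2}$, so this vector has norm at most $2n^2\|G\|\le2n^3G_*$. On $\mathcal E$, the inequality $\Delta_n\le n^{-14}$ thus implies
\begin{equation}\label{quad}
|Y_{nn}-x^\top Gy|\le2n^{-11}G_* .
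\end{equation}

By Step 1, on $\mathcal E$ all rows and columns of $G$, extended by a zero coordinate, are spread. Starting from a column containing an entry of modulus $G_*$, we find $k$ rows of $G$ each having $k$ entries of modulus at least $u:=n^{-10}G_*$. A random splitting then shows that there is a partition $[n-1]=I\sqcup I'$ for which at least $k/4$ rows $j\in I$ have at least $k/4$ such entries in the columns $I'$. Call these rows good. The existence of such a partition depends only on $Y_0$. We condition on $Y_{nn}$ and on a matrix $Y_0$ with this property, and fix the partition.

\emph{Step 3: decoupling.} Let $U$ and $V$ be the families of pairs $(x_j,y_j)$ indexed by $I$ and $I'$, and let $U',V'$ be independent copies. By two applications of Cauchy--Schwarz, the fourth power of the probability of \eqref{quad} is at most the probability that \eqref{quad} holds for all of $(U,V)$, $(U',V)$, $(U,V')$ and $(U',V')$. Write $\tilde x=x-x'$ and $\tilde y=y-y'$. For $n\ge8$, the alternating sum of the four expressions then satisfies
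\begin{equation}\label{dec}
\Big|\sum_{j\in I}(\alpha_j\tilde x_j+\beta_j\tilde y_j)\Big|\le u,\qquad\text{where}\quad\alpha_j=\sum_{l\in I'}G_{jl}\tilde y_l,\quad\beta_j=\sum_{l\in I'}\tilde x_lG_{lj}.
\end{equation}
For a good row $j$, \eqref{KR} gives $\P(|\alpha_j|\le u)\le C/\sqrt k$. By Markov's inequality, except with probability $C/\sqrt k$, at least $k/8$ good rows have $|\alpha_j|>u$. Conditioning on $V,V',U'$ and using \eqref{KR} again, we see that \eqref{dec} has probability at most $C/\sqrt k$. So \eqref{onerow} is at most $C(n/k)k^{-1/8}$, which tends to $0$.

\subsection{Intermediate singular values}
Let $\sqrt n\le\ell<n/2$, and let $Y^{(\ell)}$ consist of the first $n-\ell$ rows of $Y$. Let $\Delta_j^{(\ell)}$ be the distance from its $j$-th row to the span of its other rows. Deleting the $j$-th column can only decrease this distance. After this deletion, the $j$-th row has independent entries and is independent of the other rows. Condition on the other rows, and let $P$ be the projection onto the orthogonal complement of their span in $\C^{n-1}$. Then $\tr P\ge\ell$.

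Generate each entry $Y_{jl}$ by choosing between two independent copies of it with a fair sign $\epsilon_l$. Thus $Y_{jl}=b_l+\epsilon_la_l$, where $2a_l$ is the difference of the copies. Call $l$ active if $c_0\le2|a_l|\le1/c_0$. By \eqref{anti} and Chernoff's bound, $\sum_{l\text{ active}}P_{ll}\ge c_0\ell/2$, except with probability $e^{-c\ell}$. Condition on everything but the active signs. The distance is then a convex $C$-Lipschitz function of these signs, with mean square at least $\sum_{l\text{ active}}|a_l|^2P_{ll}\ge c\ell$. By Talagrand's inequality \cite{Tal}, such a function has sub-Gaussian deviations of order $1$ around its median. Hence $\P(\Delta_j^{(\ell)}\le c\sqrt\ell)\le Ce^{-c\ell}$.

By a union bound, w.h.p.\ $\Delta_j^{(\ell)}\ge c\sqrt\ell$ for all $j$ and $\ell$. The negative second moment identity \cite{TV} then gives
\[
\ell\,\sigma_{n-2\ell}(Y^{(\ell)})^{-2}\le\sum_{j\le n-\ell}\sigma_j(Y^{(\ell)})^{-2}=\sum_{j\le n-\ell}(\Delta_j^{(\ell)})^{-2}\le\frac{Cn}\ell .
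\]
By interlacing, $\sigma_{n-j}(M)\ge cj/n$ for all $3\sqrt n\le j<n$. Together with the bound on $\sigma_n(Y)$, this shows that for $\eta\le1$, w.h.p.
\[
\Phi_\eta(M)-\Phi_0(M)=\frac1{2n}\sum_j\log\Big(1+\frac{\eta^2}{\sigma_j(M)^2}\Big)\le\frac{C\log n}{\sqrt n}+\int_0^1\log\Big(1+\frac{C\eta^2}{x^2}\Big)dx .
\]
The integral tends to $0$ with $\eta$, and Lemma \ref{lem:small} follows. \qed

\end{document}
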